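\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Jacobi fields of the Delaunay solutions]{A short proof of the nondegeneracy of the Delaunay solutions to the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez and Kowalczyk proved that the periodic solutions of the Cahn-Hilliard equation in $\R^3$ which concentrate on a Delaunay unduloid are nondegenerate, and that their Jacobi fields of temperate growth form the $6$ dimensional space generated by rigid motions and by the Delaunay parameter. In this paper we give a short, elementary proof of their theorem. Dividing a Jacobi field by the radial derivative of the solution, we show that its angular modes of order at least $2$ vanish, and that each of the three remaining modes is determined by two numbers, a mean value and a flux on one cross section. The proof uses only the leading order profile of the solution, and it gives an explicit growth rate independent of all the parameters.
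\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main result}

Equilibria of a mixture of two phases are modelled by critical points of the energy
\[
\int \Big(\frac{\ve}{2}|\nabla u|^2+\frac{1}{4\ve}(1-u^2)^2\Big)\,dx
\]
among functions of prescribed mass. They solve the stationary Cahn-Hilliard equation
\begin{equation}\label{CH}
\ve\Delta u+\frac1\ve f(u)=\ell_\ve,\qquad f(u)=u-u^3,
\end{equation}
where the constant $\ell_\ve$ is a Lagrange multiplier. As $\ve\to0$ the interface between the phases approaches a surface of constant mean curvature (CMC). This goes back to Modica \cite{modica} and Sternberg \cite{sternberg} for minimizers, and to Hutchinson and Tonegawa \cite{ht} for general critical points. In the opposite direction, Pacard and Ritor\'e \cite{pr} obtained solutions from nondegenerate CMC hypersurfaces of compact manifolds.

We are concerned with the entire solutions of \eqref{CH} in $\R^3$ that Hern\'andez and Kowalczyk \cite{hk1} built from the Delaunay unduloids. Let $(r,\theta,z)$ be cylindrical coordinates. For $\tau\in(0,1)$ let $D_\tau=\{r=\rho_\tau(z)\}$ be the unduloid of mean curvature $1$ and period $T_\tau$ (see Section \ref{sec delaunay}). Let $d_\tau$ be the signed distance to $D_\tau$, positive on the side of the axis, and let $\varTheta(t)=\tanh(t/\sqrt2)$. The following statement describes the solutions to be studied.

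\begin{theorem}[Hern\'andez and Kowalczyk]\label{existence}
For $\tau\in(0,1)$ and all small $\ve$, equation \eqref{CH} has a smooth solution $w_\tau$ in $\R^3$, with $\ell_\ve$ independent of $\tau$ and bounded as $\ve\to0$, such that:
\begin{itemize}
\item[(a)] $w_\tau=w_\tau(r,z)$, and $w_\tau$ is $T_\tau$ periodic in $z$;
\item[(b)] $\sup_{\R^3}|w_\tau-\varTheta(d_\tau/\ve)|\to0$ as $\ve\to0$;
\item[(c)] $w_\tau$ is differentiable in $\tau$.
\end{itemize}
\end{theorem}

Properties (a) and (b) come from the construction in \cite{hk1}, which gives a much finer expansion (it is recalled in \cite[Section 2.3]{hk2}). Property (c) is stated in \cite[Theorem 1.1]{hk2} as a consequence of the fixed point argument of \cite{hk1}. Accordingly we understand it as differentiability of $\tau\mapsto w_\tau(r,T_\tau z)$ in the uniform norm. It is needed in order to define the last function in \eqref{geometric} below, and we use it only to handle that function; see Remark \ref{rem}.

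Solutions of $L_{w_\tau}\Phi=0$, where
\[
L_{w_\tau}=\ve\Delta+\frac1\ve f'(w_\tau),
\]
are called Jacobi fields. Translations, rotations and the variation of $\tau$ produce the \emph{geometric} Jacobi fields
\begin{equation}\label{geometric}
\partial_{x_j}w_\tau,\qquad \partial_z w_\tau,\qquad x_j\partial_zw_\tau-z\partial_{x_j}w_\tau,\qquad \partial_\tau w_\tau\qquad (j=1,2).
\end{equation}
We denote their span by $\cI$, and we set
\[
\cK_a=\big\{\Phi\ :\ L_{w_\tau}\Phi=0,\quad e^{-a|z|}\Phi\in L^2(\R^3)\big\}.
\]

\begin{theorem}\label{main}
Let $\tau\in(0,1)$. For all sufficiently small $\ve$ the following holds.
\begin{itemize}
\item[(i)] The operator $L_{w_\tau}$ is nondegenerate: its kernel in $L^2(\R^3)$ is trivial.
\item[(ii)] For every $a\in(0,\frac12]$ we have $\cK_a=\cI$, and this space has dimension $6$.
\end{itemize}
\end{theorem}

This is the main theorem of \cite{hk2}, where (ii) is obtained for some unspecified $a>0$. Its model is the classification of the Jacobi fields of the unduloid itself, due to Mazzeo and Pacard \cite{mp}. Results of this kind underlie the gluing and moduli space theory of CMC surfaces \cite{kmp,mp}. For solutions of \eqref{CH} with several Delaunay ends we refer to Kowalczyk and Rizzi \cite{kr}.

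The proof in \cite{hk2}, the only earlier one we know of, transfers the result of \cite{mp} from $D_\tau$ to $w_\tau$. It expands $L_{w_\tau}$ in Fermi coordinates, using the profile of $w_\tau$ up to an error $\mathcal O(\ve^{2-\alpha})$. It then inverts the operator in weighted spaces by the Fourier-Laplace transform and analytic Fredholm theory, and finally it reduces the kernel to that of the Jacobi operator of $D_\tau$. None of these steps is needed here. Since six Jacobi fields are known, it suffices to bound the dimension from above, and this can be done without identifying any limit operator.

The idea is the following. The function $g=-\ve^{1/2}\partial_rw_\tau$ is positive, and it solves the linearized equation in the first angular mode exactly. This disposes of the modes $m\geq2$ at once. If $\phi$ belongs to the mode $0$ or $1$, then away from the axis $v=\phi/g$ solves $\dv(g^2\nabla v)=\mathcal O(1)\,g^2v$. The weight $g^2$ is concentrated in a layer of width $\mathcal O(\ve)$, so this equation behaves like a second order ODE in $z$. Its Cauchy data are the mean value of $v$ across the layer and the flux of $g^2\nabla v$ through the plane $z=0$. One energy estimate with the weight $e^{-\lambda|z|}$, $1\ll\lambda\ll\ve^{-1}$, shows that $\phi=0$ when both numbers vanish. Hence the dimension is at most $2+2+2$.

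The ingredients are classical. Division by a positive solution is the device behind the Liouville theorems of \cite{bcn,ac}, and the weighted identity \eqref{agmon} is Agmon's \cite{agmon}. The radial derivative is the standard tool for the nonradial modes of a ground state \cite{weinstein}, and it has recently been used in the same way for the one-phase problem \cite{onephase}. The count by angular modes follows \cite{mp}. The sign of $\partial_rw_\tau$ is known, and Rizzi \cite{rizzi} proves it for general periodic solutions by moving planes; we derive it again because we need quantitative bounds. The principle that a spectral gap on the cross sections makes an elliptic equation behave like an ODE is due to Kirchg\"assner \cite{kirch} and Mielke \cite{mielke}. Our contribution is its direct implementation in Proposition \ref{low}. Apart from Theorem \ref{existence} and the formula for $T_\tau$, we use only interior elliptic estimates, Harnack's inequality and the maximum principle \cite{gt}.

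Throughout, $\tau$ is fixed, $\ve$ is small, and we write $w,\rho,T$ for $w_\tau,\rho_\tau,T_\tau$. Positive constants $C,c$ depend only on $\tau$, while $C_\ve$ may also depend on $\ve$.

\section{Preliminaries}

\subsection{The surfaces of Delaunay}\label{sec delaunay}

The profile $\rho$ is the smooth, nonconstant, periodic solution of
\[
\frac{2\rho}{\sqrt{1+\rho'^2}}-\rho^2=\tau^2,\qquad \rho(0)=1-\sqrt{1-\tau^2}.
\]
It oscillates between the values $1\pm\sqrt{1-\tau^2}$, so that $0<\min\rho<1<\max\rho<2$. Its graph is traced by a focus of an ellipse with semiaxes $1$ and $\tau$ rolling along the axis \cite{eells}. The period is the perimeter of this ellipse:
\begin{equation}\label{period}
T_\tau=4\int_0^{\pi/2}\sqrt{\cos^2t+\tau^2\sin^2t}\,dt,\qquad\text{hence}\qquad T':=\frac{dT_\tau}{d\tau}>0 .
\end{equation}

We will mostly work in the half plane $\Pi=\{(r,z):r>0\}$. There $\nabla=(\partial_r,\partial_z)$, $\dv(A,B)=r^{-1}(rA)_r+B_z$ and $\Delta=\dv\nabla$. An integral written without a measure is taken with respect to $r\,dr\,dz$, and over $\Pi$ unless another domain is shown.

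\subsection{The radial derivative of the Delaunay solutions}

Let
\[
V=\ve^{-2}(3w^2-1),\qquad g=-\ve^{1/2}\partial_rw .
\]
Jacobi fields are the solutions of $\Delta\Phi=V\Phi$ in $\R^3$. Differentiating \eqref{CH} in $r$ gives
\begin{equation}\label{eq g}
\Delta g=(V+r^{-2})g\quad\text{in }\Pi .
\end{equation}

\begin{lemma}\label{lemma g}
There is $M>0$, depending only on $\tau$, such that for small $\ve$ the following holds, with $\cN=\{(r,z):|r-\rho(z)|\leq M\ve\}$:
\begin{gather}
V\geq-\ve^{-2}\ \text{ in }\cN,\qquad V\geq\ve^{-2}\ \text{ outside }\cN,\label{V}\\
g\geq c\ve^{-1/2}\ \text{ in }\cN,\qquad 0<g\leq C\ve^{-1/2}e^{-c|r-\rho(z)|/\ve}\ \text{ in }\Pi.\label{g}
\end{gather}
In particular,
\begin{equation}\label{slice}
\int_0^\infty g^2(r,z)\,r\,dr\leq C\qquad\text{for all }z.
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho$ is Lipschitz, $|d_\tau|\geq c|r-\rho(z)|$. By (b) we can therefore fix $M$ so that $w^2\geq\frac23$ outside $\cN$ for small $\ve$. This gives \eqref{V}.

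For $x_0\in\R^3$ the function $W(y)=w(x_0+\ve y)$ is bounded and solves $\Delta W+f(W)=\ve\ell_\ve$. Its first and second derivatives are thus bounded by $C$, and in particular $|g|\leq C\ve^{-1/2}$. Let now $x_0\in D_\tau$, and let $\nu$ be the inner normal and $e_r$ the radial unit vector at $x_0$. By (b), $W(y)-\varTheta(\nu\cdot y)\to0$ locally uniformly, hence in $C^1_{loc}$, and the convergence is uniform in $x_0$. Since $\nu\cdot e_r=-(1+\rho'^2)^{-1/2}\leq-c$ and $\varTheta'>0$, we get $-\ve\partial_r w\geq c$ at the points $x_0+\ve te_r$, $|t|\leq M$. This is the first bound in \eqref{g}.

Outside $\cN$ consider $B=e^{-\kappa|r-\rho(z)|/\ve}$. Using $\kappa/(\ve r)\leq r^{-2}+\kappa^2\ve^{-2}$ and \eqref{V}, we find for a small fixed $\kappa>0$
\[
\Delta B\leq\Big[\frac{\kappa^2}{\ve^2}(1+\rho'^2)+\frac\kappa\ve\Big(\frac1r+|\rho''|\Big)\Big]B\leq(C\kappa\ve^{-2}+r^{-2})B\leq (V+r^{-2})B .
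\]
Likewise $e^r$ is a supersolution of \eqref{eq g} outside $\cN$. The function $g$ is bounded and periodic in $z$, and it vanishes on the axis. The maximum principle in the two components of $\Pi\setminus\cN$ then gives $-\delta e^r\leq g\leq C\ve^{-1/2}B+\delta e^r$ for every $\delta>0$. Letting $\delta\to0$ and applying the strong maximum principle, we obtain the rest of \eqref{g}. Integration gives \eqref{slice}.
\end{proof}

Put $r_0=\frac14\min\rho$. From now on $\ve$ is so small that $\cN\subset\{3r_0<r<2\}$.

We record two qualitative bounds, which serve only to show that certain integrals converge:
\begin{equation}\label{harnack}
g\leq C_\ve r,\qquad |\nabla g|\leq C_\ve(1+r^{-1})g .
\end{equation}
The first holds because $D^2w$ is bounded. The second follows from the interior gradient estimate and Harnack's inequality for \eqref{eq g}, applied on the disc with centre $(r,z)$ and radius $\frac12\min\{r,1\}$, rescaled to unit size.

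\subsection{The quadratic form of the first angular mode}

Define
\begin{gather*}
X=\Big\{u\in H^1_{loc}(\Pi):\int|\nabla u|^2+(1+r^{-2})u^2<\infty\Big\},\\
Q(u)=\int|\nabla u|^2+(V+r^{-2})u^2 .
\end{gather*}

\begin{lemma}\label{lemma Q}
For every $u\in X$,
\begin{gather}
Q(u)=\int g^2|\nabla(u/g)|^2\geq0,\label{ground}\\
\int u^2\leq\ve^2Q(u)+2\int_{\cN}u^2.\label{conc}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq g},
\[
|\nabla u|^2+(V+r^{-2})u^2=g^2|\nabla(u/g)|^2+\dv(u^2\nabla g/g),
\]
which proves \eqref{ground} for $u\in C_c^\infty(\Pi)$. Such functions are dense in $X$, by the usual cutoffs at $r=0$ and at infinity. Both sides of \eqref{ground} are continuous on $X$, by \eqref{harnack} and the formula $g\nabla(u/g)=\nabla u-u\nabla g/g$. Thus \eqref{ground} holds in $X$. Inequality \eqref{conc} follows from $Q(u)\geq\int Vu^2$ and \eqref{V}.
\end{proof}

\section{Proof of Theorem \ref{main}}

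\subsection{Separation of the angular variable}

For $m=0,1,2,\dots$ let $E_m$ be the space of functions $\phi(r,z)$ such that $\phi\cos m\theta\in\cK_{1/2}$. Since $V$ does not depend on $\theta$, the coefficients of $\cos m\theta$ and, for $m\geq 1$, of $\sin m\theta$ in the Fourier series of any $\Phi\in\cK_{1/2}$ belong to $E_m$. Therefore
\begin{equation}\label{count}
\dim\cK_{1/2}\leq\dim E_0+2\sum_{m\geq1}\dim E_m .
\end{equation}
Each $\phi\in E_m$ is smooth in $\Pi$ and solves
\begin{equation}\label{eq phi}
\Delta\phi=(V+m^2r^{-2})\phi .
\end{equation}

As $V$ is bounded, interior estimates show that $e^{-|z|/2}\nabla\Phi\in L^2(\R^3)$ for $\Phi\in\cK_{1/2}$. Let $\omega(r,z)$ be a Lipschitz function such that $e^{|z|/2}(|\omega|+|\nabla\omega|)$ is bounded. Testing the equation for $\Phi=\phi\cos m\theta$ in $\R^3$ with $\omega^2\Phi$, we get
\begin{equation}\label{agmon}
\int|\nabla(\omega\phi)|^2+(V+m^2r^{-2})\omega^2\phi^2=\int|\nabla\omega|^2\phi^2,\qquad\phi\in E_m .
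\end{equation}
All the terms are finite. In particular $\omega\phi\in X$ when $m\geq1$.

\subsection{The modes $m\geq2$}

\begin{proposition}\label{high}
$E_m=\{0\}$ for all $m\geq2$.
\end{proposition}

\begin{proof}
Let $\phi\in E_m$ and $u=e^{-|z|/2}\phi$. By \eqref{agmon},
\[
Q(u)+3\int r^{-2}u^2\leq\frac14\int u^2.
\]
Since $r<2$ in $\cN$ and $Q(u)\geq0$, inequality \eqref{conc} gives
\[
\int u^2\leq\ve^2Q(u)+8\int r^{-2}u^2\leq\frac83\Big(Q(u)+3\int r^{-2}u^2\Big)\leq\frac23\int u^2 .
\]
Hence $u=0$.
\end{proof}

\subsection{The modes $m=0$ and $m=1$}

\begin{proposition}\label{low}
For all small $\ve$ we have $\dim E_0\leq2$ and $\dim E_1\leq2$.
\end{proposition}

\begin{proof}
Let $m\in\{0,1\}$ and $\phi\in E_m$. Fix a smooth function $\chi(r)$ with $\chi=0$ for $r\leq r_0$ and $\chi=1$ for $r\geq2r_0$, and set
\[
v=\frac{\chi\phi}{g}.
\]
By \eqref{eq g} and \eqref{eq phi},
\begin{equation}\label{eq v}
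\dv(g^2\nabla v)=g^2F,\qquad\text{where}\quad gF=(m^2-1)r^{-2}\chi\phi+2\chi'\phi_r+\phi\Delta\chi .
\end{equation}
Let $\lambda=\ve^{-1/2}$ and $\eta=e^{-\lambda|z|}$. For functions $u(r,z)$ and $k(z)$ we write
\[
\|u\|^2=\int\eta^2g^2|u|^2,\qquad |k|_\eta^2=\int_\R\eta^2k^2\,dz .
\]
By \eqref{slice} we have $\|k\|\leq C|k|_\eta$. The norms $\|v\|$, $\|\nabla v\|$ and $\|F\|$ are finite, because $\lambda\geq\frac12$ and, by \eqref{harnack}, $\nabla g/g$ is bounded on the support of $\chi$.

We define the \emph{mean value} and the \emph{flux} of $v$ by
\[
h(z)=\frac1{2M\ve}\int_{-M\ve}^{M\ve}v(\rho(z)+t,z)\,dt,\qquad p(z)=\int_0^\infty g^2v_z\,r\,dr .
\]
By \eqref{slice} and the Cauchy-Schwarz inequality, $g^2\nabla v$ and $g^2F$ are integrable on every strip $\{|z|<R\}$. Integrating \eqref{eq v} in $r$ therefore gives $p'=\int_0^\infty g^2F\,r\,dr$ in the sense of distributions, and we identify $p$ with its continuous representative. Next, $h'$ is the mean value of $v_z+\rho'v_r$ on the segment $|r-\rho(z)|\leq M\ve$, where $g^2r\geq c/\ve$. The Cauchy-Schwarz inequality on each cross section now yields
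\begin{equation}\label{hp}
|h|_\eta\leq C\|v\|,\qquad |h'|_\eta\leq C\|\nabla v\|,\qquad |p'|_\eta\leq C\|F\| .
\end{equation}

The map $\phi\mapsto(h(0),p(0))\in\R^2$ is linear, so it suffices to prove that it is injective. We assume that
\begin{equation}\label{cauchy}
h(0)=p(0)=0
\end{equation}
and show in four steps that $\phi=0$.

\medskip
\noindent\emph{Step 1. The region near the axis.}
Fix a smooth function $\zeta(r)$ with $\zeta=1$ for $r\leq2r_0$ and $\zeta=0$ for $r\geq3r_0$. We use \eqref{agmon} with $\omega=\eta\zeta$. Here $|\nabla\omega|^2=\lambda^2\omega^2+\eta^2\zeta'^2$, and $V\geq\ve^{-2}\geq\lambda^2+1$ on the support of $\omega$. Since $\phi=gv$ wherever $\zeta'\neq0$, we obtain
\begin{equation}\label{axis}
\int_{\{r<2r_0\}}\eta^2(\phi_r^2+\phi^2)\leq\int\eta^2\zeta'^2\phi^2\leq C\|v\|^2 .
\end{equation}
By the formula for $F$ in \eqref{eq v}, it follows that
\begin{equation}\label{F}
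\|F\|\leq C\|v\| .
\end{equation}

\medskip
\noindent\emph{Step 2. The function $v$ is close to its mean value.}
We claim that
\begin{equation}\label{poincare}
\|v-h\|\leq C\ve\|\nabla v\| .
\end{equation}
Let $u=\eta g(v-h)=\eta\chi\phi-\eta hg$. By \eqref{hp} we have $\eta h\in H^1(\R)$, so \eqref{g} and \eqref{harnack} show that $u\in X$. By \eqref{ground} and \eqref{hp},
\[
Q(u)=\int g^2\big|\nabla\big(\eta(v-h)\big)\big|^2\leq C\|\nabla v\|^2+2\lambda^2\|v-h\|^2 .
\]
In $\cN$ we have $c\leq\ve g^2r\leq C$. Thus the ordinary Poincar\'e inequality on the segments $|r-\rho(z)|\leq M\ve$ gives $\int_\cN u^2\leq C\ve^2\|v_r\|^2$. Inserting both estimates in \eqref{conc}, we get
\[
\|v-h\|^2\leq C\ve^2\|\nabla v\|^2+2\ve^2\lambda^2\|v-h\|^2 .
\]
Since $\ve^2\lambda^2=\ve$, the claim follows.

\medskip
\noindent\emph{Step 3. The mean value and the flux are small.}
If $k(z)$ is locally absolutely continuous and $k(0)=0$, then
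\begin{equation}\label{hardy}
\lambda|k|_\eta\leq|k'|_\eta .
\end{equation}
Indeed, $\int_0^R\eta^2(kk'-\lambda k^2)\,dz=\frac12\eta(R)^2k(R)^2\geq0$ for $R>0$. The Cauchy-Schwarz inequality then gives \eqref{hardy} on the positive half line, and the negative one is symmetric. By \eqref{cauchy}, we may apply \eqref{hardy} to $h$ and to $p$. Using \eqref{hp}, \eqref{poincare} and \eqref{F}, we find successively
\begin{equation}\label{small}
\begin{aligned}
|h|_\eta&\leq\ve^{1/2}|h'|_\eta\leq C\ve^{1/2}\|\nabla v\|,\\
\|v\|&\leq\|v-h\|+C|h|_\eta\leq C\ve^{1/2}\|\nabla v\|,\\
|p|_\eta&\leq\ve^{1/2}|p'|_\eta\leq C\ve^{1/2}\|v\|\leq C\ve\|\nabla v\| .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 4. The energy estimate.}
We multiply \eqref{eq v} by $\eta^2v$ and integrate by parts. There are no boundary terms, since $v$ vanishes near the axis and $\|v\|$, $\|\nabla v\|$ are finite. The result is
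\[
\|\nabla v\|^2=2\lambda\int\sgn(z)\,\eta^2g^2vv_z-\int\eta^2g^2Fv .
\]
In the first integral we write $v=h+(v-h)$. By the definition of the flux, the contribution of $h$ is $\int_\R\sgn(z)\,\eta^2hp\,dz$. Hence \eqref{F}, \eqref{poincare} and \eqref{small} give
\[
\begin{aligned}
\|\nabla v\|^2&\leq2\lambda|h|_\eta|p|_\eta+2\lambda\|v-h\|\,\|\nabla v\|+C\|v\|^2\\
&\leq C\big(\ve+\ve^{1/2}+\ve\big)\|\nabla v\|^2 .
\end{aligned}
\]
The constant $C$ depends only on $\tau$, so for small $\ve$ this forces $\nabla v=0$. Then $v=0$ by \eqref{small}, so that $\phi=0$ for $r\geq2r_0$. By \eqref{axis}, $\phi=0$ for $r<2r_0$ as well.
\end{proof}

\subsection{The geometric Jacobi fields and the kernel of $L_{w_\tau}$}

Propositions \ref{high} and \ref{low}, together with \eqref{count}, show that
\begin{equation}\label{upper}
\dim\cK_{1/2}\leq6 .
\end{equation}
It remains to check that the functions \eqref{geometric} have temperate growth and are linearly independent.

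\begin{lemma}\label{lemma geo}
We have $\cI\subset\cK_a$ for every $a>0$, $\dim\cI=6$, and $\cI\cap L^2(\R^3)=\{0\}$.
\end{lemma}

\begin{proof}
By (c) and the chain rule,
\begin{equation}\label{dtau}
\partial_\tau w=\psi-\frac{T'}{T}\,z\,\partial_zw,\qquad\text{with $\psi$ bounded and $T$ periodic in $z$.}
\end{equation}
This function is a Jacobi field because $\ell_\ve$ does not depend on $\tau$. Let $\Phi$ be one of $\partial_{x_1}w$, $\partial_{x_2}w$, $\partial_zw$, $\partial_\tau w$, so that $|\Phi|\leq C_\ve(1+|z|)$. For $r\geq2$ we have $V\geq\ve^{-2}\geq3$, and therefore $e^{-r}\sqrt{1+z^2}$ and $e^r\cosh z$ are supersolutions of $\Delta\Phi=V\Phi$ there. The maximum principle gives
\[
|\Phi|\leq C_\ve e^{-r}\sqrt{1+z^2}+\delta e^r\cosh z\qquad\text{for every }\delta>0,
\]
and we may let $\delta\to0$. The two rotation fields are combinations of these functions with linear coefficients. Hence $\cI\subset\cK_a$ for every $a>0$.

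The three translation fields are $\partial_rw\cos\theta$, $\partial_rw\sin\theta$ and $\partial_zw$. They are linearly independent: $\partial_rw<0$, and $\partial_zw\not\equiv0$ because $w(1,\cdot)$ changes sign by (b). Let $S\Phi=\Phi(\cdot,z+T)-\Phi(\cdot,z)$. The operator $S$ annihilates the translation fields. By \eqref{dtau}, it maps the other three fields in \eqref{geometric} to
\[
-T\partial_{x_1}w,\qquad-T\partial_{x_2}w,\qquad-T'\partial_zw ,
\]
which are independent since $T'\neq0$ by \eqref{period}. Thus $\dim\cI=6$, and $S^2=0$ on $\cI$.

Finally, let $\Phi\in\cI\cap L^2(\R^3)$. Then $S\Phi$ is periodic and square integrable, so $S\Phi=0$. This means that $\Phi$ is itself periodic, and so $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<a\leq\frac12$ we have $\cI\subset\cK_a\subset\cK_{1/2}$. By Lemma \ref{lemma geo} and \eqref{upper} the three spaces coincide and have dimension $6$, which is (ii). A Jacobi field in $L^2(\R^3)$ belongs to $\cK_{1/2}=\cI$, so it vanishes by Lemma \ref{lemma geo}. This is (i).
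\end{proof}

\begin{remark}\label{rem}
Property (c) serves only to identify the sixth Jacobi field with $\partial_\tau w$. The bound \eqref{upper} does not use it, and a sixth field can be found without it. Consider $\Delta-V$ on rotationally symmetric, $T$ periodic functions that are square integrable over one period. This operator is self-adjoint, and it is Fredholm because $V\geq\ve^{-2}$ for $r\geq2$. If its kernel is larger than the span of $w_z$, it contains the required field. Otherwise, since $w_{zz}$ is orthogonal to $w_z$, there is a periodic $\psi$ with $(\Delta-V)\psi=-2w_{zz}$, and $zw_z+\psi$ is the required field. In both cases $S^2=0$ on $\cK_{1/2}$. Thus (i) and the equality $\dim\cK_a=6$ for $0<a\leq\frac12$ follow from (a) and (b) alone.
\end{remark}

\end{document}
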